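\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\usepackage[a4paper,margin=1.2in]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}
\newtheorem{assumption}[definition]{Assumption}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\fp}{\mathrm{fp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bu}{\bullet}
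\newcommand{\Mod}{\hbox{-}\mathrm{Mod}}
\newcommand{\md}{\hbox{-}\mathrm{mod}}
\newcommand{\ABEX}{\mathbb{ABEX}}
\newcommand{\DEF}{\mathbb{DEF}}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\fun}{fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pinj}{Pinj}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\coh}{coh}

\begin{document}

\title{The anti-equivalence between $\ABEX$ and $\DEF$ for right exact monoidal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the 2-category of all skeletally small abelian categories with a right exact symmetric monoidal structure is anti-equivalent to a 2-category of definable categories equipped with multimorphisms. This removes the exactness hypotheses from both sides of a theorem of Wagstaffe, and describes the definable side without an ambient category.

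We then determine which abelian categories come from fp-hom-closed definable subcategories. They are those with enough flat objects or, if the ambient category is closed and locally finitely presented, those in which every object has a flat resolution of length at most two.

For a noetherian scheme we decide exactly when the coherent sheaves come from a closed ambient category. For affine 3-space they do not, so the exactness hypotheses cannot be removed while keeping the other original definitions.
\end{abstract}

\section{Introduction}

Prest and Rajani \cite{PR} proved that the assignments $\sA\mapsto\Ex(\sA,\Ab)$ and $\cD\mapsto\fun(\cD)$ give an anti-equivalence between the 2-category $\ABEX$ of skeletally small abelian categories and the 2-category $\DEF$ of definable categories. Wagstaffe found a monoidal version (\cite{W}, Theorem 3.1; see also \cite{W23} and the survey \cite{Psurvey}). On one side she takes abelian categories with an \emph{exact} tensor product. On the other she takes triples $(\cD,\cC,\otimes)$, where $\cC$ is a closed monoidal finitely accessible category with products, $\cC^{\fp}$ is a monoidal subcategory, and $\cD\subseteq\cC$ is an fp-hom-closed definable subcategory satisfying an exactness criterion. As she points out (\cite{W}, Remark 3.16), most tensor products are only right exact. For instance, the finitely presented modules over a commutative coherent ring are covered only when the ring is von Neumann regular.

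We extend the anti-equivalence to all right exact tensor products (Theorem \ref{main}). The structure on $\cD$ which corresponds to a tensor product on $\fun(\cD)$ is a system of multimorphisms $(X_1,\dots,X_n)\to Z$; for flat modules these are the multilinear maps. The tensor product is recovered by Day convolution over the pure-injective objects, and four axioms characterise the systems which occur. Morphisms are also described on the definable side, as functors acting on multimorphisms, whereas in \cite{W} they are defined by passing to $\fun(\cD)$. Lax monoidal functors and monoidal natural transformations are included. Since convolution is always right exact, no larger class of tensor products can be obtained in this way.

In Section \ref{sec ambient} we return to triples $(\cD,\cC,\otimes)$, without requiring $\cC$ to be closed or to have products. We introduce weakly fp-hom-closed subcategories, which for closed $\cC$ are just the fp-hom-closed ones. Theorem \ref{classes} gives the first three of the following anti-equivalences. The fourth is Wagstaffe's.
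\begin{center}
\begin{tabular}{p{0.52\textwidth}|p{0.38\textwidth}}
Triples $(\cD,\cC,\otimes)$ & Right exact monoidal categories $\sA$\\ \hline
$\cD$ weakly fp-hom-closed & all\\
$\cD$ fp-hom-closed & enough flat objects\\
in addition, $\cC$ closed and locally finitely presented & flat resolutions of length $\leq2$\\
in addition, the exactness criterion & every object flat
\end{tabular}
\end{center}

Right exact tensor products on free abelian categories and their quotients were constructed by Barbieri-Viale, Huber and Prest \cite{BHP}. They work with flat objects closed under kernels and note the resulting bound of two on the global dimension of a ring. The existence half of the third row is close to their construction. Bies and Posur \cite{BP} describe right exact tensor products of finitely presented functors on a small category by promonoidal structures, and our axiom (P4) is an analogue of their finiteness condition. Section \ref{sec ambient} uses theorems of Lowen \cite{L} and Day \cite{D72} to present a monoidal category as a localisation; compare Coulembier \cite{C} for the rigid case.

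Section \ref{sec examples} contains examples. We show that the coherent sheaves on a noetherian scheme come from one of Wagstaffe's triples, with the exactness criterion omitted, precisely when the scheme has the resolution property and is the disjoint union of an artinian scheme and a regular scheme of dimension at most two (Theorem \ref{schemes}). Some enlargement of her class of triples is therefore necessary. In general the categories coming from that class lie strictly between the second and third rows of the table, and we do not give an intrinsic description of them.

\section{Preliminaries}

\subsection{Day convolution and multicategories}

\begin{notation}
Categories and functors are additive, and tensor products are additive in each variable. Monoidal categories, monoidal functors and multicategories are symmetric. A monoidal functor is strong unless it is called lax. Exactness and commutation with direct limits are meant in each variable separately. For skeletally small $\cP$ we write $\cP\Mod=(\cP,\Ab)$, $\mathrm{Mod}\hbox{-}\cP=(\cP^{\op},\Ab)$ and $\cP\md=(\cP\Mod)^{\fp}$. The character dual of a module $N$ is $N^+=\Hom_{\mathbb Z}(N,\mathbb Q/\mathbb Z)$. A list $X_1,\dots,X_n$ with $n\geq0$ is abbreviated to $X_\bu$.
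\end{notation}

If $\cP$ is monoidal, Day convolution \cite{D70} is a closed monoidal structure $*$ on $\cP\Mod$ with $(p,-)*(p',-)=(p\otimes p',-)$. A morphism $X_1*\dots*X_n\to Z$ is a natural family of multiadditive maps
\begin{equation}\label{multi}
m:X_1(p_1)\times\dots\times X_n(p_n)\to Z(p_1\otimes\dots\otimes p_n).
\end{equation}
The internal hom is $\hom(X,Y)(p)=\Hom(X,Y(p\otimes-))$, so that $\hom((p,-),Y)=Y(p\otimes-)$.

A \textbf{multicategory} $\cE$ has abelian groups $\cE(X_\bu;Z)$ of multimorphisms, an associative, unital and multiadditive composition $m\circ(m_1,\dots,m_k)$, and compatible permutations of the inputs. The unary multimorphisms form its underlying category. A \textbf{multifunctor} preserves all of this structure. Every full subcategory of a monoidal category is a multicategory, with multimorphisms $X_1\otimes\dots\otimes X_n\to Z$.

\begin{definition}
The \textbf{convolution} of functors $F_1,\dots,F_n:\cE\to\Ab$ is
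\[
\langle F_\bu\rangle(Z)=\int^{E_1,\dots,E_n\in\cE}F_1(E_1)\otimes_{\mathbb Z}\dots\otimes_{\mathbb Z}F_n(E_n)\otimes_{\mathbb Z}\cE(E_\bu;Z).
\]
We write $[x_\bu;m]$ for the class of $x_1\otimes\dots\otimes x_n\otimes m$. The multicategory $\cE$ is \textbf{promonoidal} if all the composition maps
\[
\int^{Y\in\cE}\cE(X_\bu;Y)\otimes_{\mathbb Z}\cE(Y,X'_\bu;Z)\to\cE(X_\bu,X'_\bu;Z)
\]
are bijective.
\end{definition}

When $\cE$ is large we form these coends in a larger universe. Those which we use turn out to be small.

\begin{theorem}[\cite{D70}]\label{day}
If $\cE$ is promonoidal, then $(\cE,\Ab)$ is monoidal with $n$-fold tensor product $\langle F_\bu\rangle$. The constraints are induced by composition and permutation of multimorphisms.
\end{theorem}

Convolution is right exact, and $\langle(E_1,-),\dots,(E_n,-)\rangle=\cE(E_\bu;-)$ by the Yoneda lemma. Thus $E\mapsto(E,-)$ identifies a promonoidal $\cE$, as a multicategory, with a full subcategory of $(\cE,\Ab)^{\op}$.

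\begin{theorem}[\cite{D72}]\label{reflection}
Let $\cG$ be a full replete reflective subcategory of a closed monoidal category $\mathcal M$. If $\hom(T,M)\in\cG$ for all $T\in\mathcal M$ and $M\in\cG$, then $\cG$ has a closed monoidal structure for which the reflection is monoidal.
\end{theorem}

\subsection{Purity in definable categories}

A full subcategory of $\cP\Mod$ is \textbf{definable} if it is closed under products, direct limits and pure submodules. A \textbf{definable category} is a category $\cD$ equivalent to such a subcategory. We write $\fun(\cD)$ for the category of functors $\cD\to\Ab$ which commute with products and direct limits. It is skeletally small and abelian, with pointwise kernels and cokernels.

\begin{theorem}[\cite{PR}, Theorems 2.2 and 2.3]\label{PRthm}
Let $\sA$ and $\sA'$ be skeletally small abelian categories and let $\cD$ be definable. Evaluation gives equivalences $\sA\simeq\fun(\Ex(\sA,\Ab))$, $a\mapsto\ev_a$, and $\cD\simeq\Ex(\fun(\cD),\Ab)$. Moreover, $u\mapsto u^*=-\circ u$ is an equivalence from the category of exact functors $\sA'\to\sA$ to the category of functors $\Ex(\sA,\Ab)\to\Ex(\sA',\Ab)$ which commute with products and direct limits.
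\end{theorem}

We use the following standard facts, for which see \cite{CB}, \cite{K} and \cite{P11}. The category $\cL=\Lex(\sA,\Ab)$ of left exact functors consists of the flat $\sA$-modules. It is a locally coherent Grothendieck category with pointwise limits and direct limits, and $a\mapsto(a,-)$ identifies $\sA^{\op}$ with the abelian subcategory $\cL^{\fp}$. Its absolutely pure objects form $\cD=\Ex(\sA,\Ab)$, and $\cD$ is closed under cokernels of monomorphisms. The pure-exact sequences of $\cD$ are the short exact sequences of $\cL$ with terms in $\cD$. The full subcategory $\Pinj(\cD)$ of all pure-injective objects consists of the injective objects of $\cL$. If $u:\sA'\to\sA$ is exact, then $u^*:\cL\to\cL'$ has an exact left adjoint $u_!$, with $u_!(a',-)=(ua',-)$.

\begin{lemma}\label{sharp}
Let $\cL$ be a Grothendieck category and $\cE$ its full subcategory of injective objects. For $M\in\cL$ put $M^\sharp=\Hom(M,-)|_{\cE}$.
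\begin{enumerate}[label=(\roman*)]
\item The functor $(-)^\sharp:\cL^{\op}\to(\cE,\Ab)$ is exact and fully faithful. Its essential image consists of the functors which commute with products.
\item If $G:\cL^{\op}\to\Ab$ is right exact, the canonical map $\int^{E\in\cE}M^\sharp(E)\otimes_{\mathbb Z}G(E)\to G(M)$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
Exactness follows from injectivity. An injective copresentation $0\to M\to E^0\to E^1$ therefore gives a presentation
\[
(E^1,-)\to(E^0,-)\to M^\sharp\to0.
\]
By the Yoneda lemma, $\Hom(M^\sharp,N^\sharp)=\ker(N^\sharp(E^0)\to N^\sharp(E^1))=\Hom(N,M)$. Likewise the coend in (ii) is $\coker(G(E^1)\to G(E^0))=G(M)$.

Suppose that $F:\cE\to\Ab$ commutes with products. Its left exact extension $M\mapsto\ker(F(E^0)\to F(E^1))$ does too, because a product of injective copresentations is an injective copresentation. The extension thus preserves all limits, and is representable by the special adjoint functor theorem.
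\end{proof}

\subsection{The 2-categories $\ABEX^{\mathrm{rex}}$ and $\DEF^{\mathrm{pro}}$}

\begin{definition}
The objects of $\ABEX^{\mathrm{rex}}$ are the skeletally small abelian categories with a right exact monoidal structure. Its morphisms are the exact lax monoidal functors, and its 2-morphisms are the monoidal natural transformations.
\end{definition}

\begin{definition}
A \textbf{promonoidal definable category} is a multicategory $\cD$ whose underlying category is definable and which satisfies the following axioms.
\begin{enumerate}[label=(P\arabic*)]
\item $\cD(X_\bu;Z)$ sends direct limits in any $X_i$ to inverse limits, and commutes with products in $Z$.
\item If $0\to X\to X'\to X''\to0$ is pure-exact and $Z$ is pure-injective, then for every list $Y_\bu$ the following sequences are exact:
\begin{gather*}
0\to\cD(Y_\bu;X)\to\cD(Y_\bu;X')\to\cD(Y_\bu;X''),\\
\cD(X'',Y_\bu;Z)\to\cD(X',Y_\bu;Z)\to\cD(X,Y_\bu;Z)\to0.
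\end{gather*}
\item The multicategory $\Pinj(\cD)$ is promonoidal.
\item For $n\geq0$ and $F_1,\dots,F_n\in\fun(\cD)$, the convolution of their restrictions to $\Pinj(\cD)$ is isomorphic to the restriction of an object of $\fun(\cD)$.
\end{enumerate}
\end{definition}

The first two axioms ask of multimorphisms what is automatically true of morphisms. From now on, the convolution $\langle-\rangle$ of functors on $\cD$ is always formed over $\Pinj(\cD)$.

\begin{definition}
The objects of $\DEF^{\mathrm{pro}}$ are the promonoidal definable categories. Its morphisms are the multifunctors whose underlying functors commute with products and direct limits. A 2-morphism $I\to J$ is a natural transformation $\beta$ such that $\beta_Z\circ I(m)=J(m)\circ(\beta_{X_\bu})$ for every multimorphism $m:X_\bu\to Z$.

A morphism $I:\cD\to\cD'$ is \textbf{strong} if the map
\begin{equation}\label{strong}
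\langle\cD'(X'_1,I-),\dots,\cD'(X'_n,I-)\rangle(Z)\to\cD'(X'_\bu;IZ),\qquad[f_\bu;m]\mapsto I(m)\circ(f_\bu),
\end{equation}
is bijective for all $n\geq0$ and all pure-injective $X'_i\in\cD'$ and $Z\in\cD$.
\end{definition}

\section{The 2-category anti-equivalence}

This section is devoted to our main result.

\begin{theorem}\label{main}
The 2-categories $\ABEX^{\mathrm{rex}}$ and $\DEF^{\mathrm{pro}}$ are anti-equivalent. An abelian category $\sA$ corresponds to $\Ex(\sA,\Ab)$ with the multimorphisms \eqref{multi}. A promonoidal definable category $\cD$ corresponds to $\fun(\cD)$ with convolution as its tensor product. Strong monoidal functors correspond to strong morphisms.
\end{theorem}

We construct a 2-functor $\xi:\ABEX^{\mathrm{rex}}\to\DEF^{\mathrm{pro}}$, contravariant on morphisms. We then show that it reaches every object up to equivalence and that it is an equivalence on each category of morphisms.

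\subsection{The 2-functor $\xi:\ABEX^{\mathrm{rex}}\to\DEF^{\mathrm{pro}}$}

For $\sA\in\ABEX^{\mathrm{rex}}$, let $\xi(\sA)$ be $\Ex(\sA,\Ab)$ with the multimorphisms inherited from $(\sA\Mod,*)$. Put $\cL=\Lex(\sA,\Ab)$ and $\cE=\Pinj(\xi(\sA))$.

\begin{prop}\label{xi}
The category $\cL$ is a monoidal subcategory of $\sA\Mod$, and $*$ is left exact on $\cL$. For $M_1,\dots,M_n\in\cL$ there is an isomorphism
\begin{equation}\label{coend}
\langle M_1^\sharp,\dots,M_n^\sharp\rangle\to(M_1*\dots*M_n)^\sharp,\qquad[f_\bu;m]\mapsto m\circ(f_1*\dots*f_n).
\end{equation}
Furthermore, $\xi(\sA)$ is a promonoidal definable category, and the equivalence $\sA\simeq\fun(\xi(\sA))$ is monoidal with respect to convolution.
\end{prop}

\begin{proof}
The objects of $\cL$ are the direct limits of representable functors. Since $*$ preserves representables and direct limits, $\cL$ is a monoidal subcategory. On $\cL^{\fp}=\sA^{\op}$ the product $*$ preserves kernels, because $\otimes$ is right exact on $\sA$. Every morphism of $\cL$ is a direct limit of morphisms of $\cL^{\fp}$, and kernels commute with direct limits. Hence $*$ is left exact on $\cL$.

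For $Z\in\cE$ it follows that $\Hom(M_1*\dots*M_n,Z)$ is right exact in each $M_i\in\cL^{\op}$. Applying Lemma \ref{sharp}(ii) in one variable after another proves that \eqref{coend} is an isomorphism. Right exactness also gives the second sequence of (P2). The first sequence and (P1) hold because kernels, products and direct limits are computed in $\sA\Mod$. Axiom (P3) is Lemma \ref{sharp}(ii) with $M=X_1*\dots*X_k$ and $G=\Hom(-*X'_1*\dots*X'_l,Z)$.

For $M_i=(a_i,-)$ and $Z\in\cE$, the isomorphism \eqref{coend} reads
\begin{equation}\label{evaluation}
\langle\ev_{a_1},\dots,\ev_{a_n}\rangle(Z)\cong Z(a_1\otimes\dots\otimes a_n),\qquad[x_\bu;m]\mapsto m(x_\bu).
\end{equation}
This proves (P4). The maps \eqref{evaluation} respect composition and permutation of multimorphisms, so they make $a\mapsto\ev_a$ monoidal.
\end{proof}

Let $u:\sA'\to\sA$ be exact. A lax monoidal structure on $u$ amounts to natural morphisms
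\[
\mu:ua'_1\otimes\dots\otimes ua'_n\to u(a'_1\otimes\dots\otimes a'_n)\qquad(n\geq0)
\]
which are the identity for $n=1$, commute with permutations, and satisfy $\mu=\mu\circ(\mu\otimes\dots\otimes\mu)$ for every division of the list into consecutive, possibly empty, blocks. Given these, we let $\xi(u)$ be $u^*$, acting on a multimorphism $m:X_\bu\to Z$ by
\begin{equation}\label{action}
(u^*m)(x_\bu)=Z(\mu)(m(x_\bu)),\qquad x_i\in X_i(ua'_i).
\end{equation}
For a composite $m\circ(m_\bu)$ and a list $x$ of arguments, put $z=(m\circ(m_\bu))(x)$. Naturality of $m$ gives
\begin{equation}\label{composite}
u^*(m\circ(m_\bu))(x)=Z(\mu)(z),\qquad (u^*m\circ(u^*m_\bu))(x)=Z(\mu\circ(\mu\otimes\dots\otimes\mu))(z).
\end{equation}
So $\xi(u)$ preserves composition. It preserves identities and permutations by the other two conditions on $\mu$.

Now let $u,v:\sA'\to\sA$ be morphisms and $\alpha:u\to v$ a natural transformation. Put $\alpha^*_X=X\alpha$. Evaluated at $x_\bu$, the equation $\alpha^*_Z\circ u^*m=v^*m\circ(\alpha^*_{X_\bu})$ becomes
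\begin{equation}\label{twocell}
Z(\alpha\circ\mu^u)(m(x_\bu))=Z(\mu^v\circ(\alpha\otimes\dots\otimes\alpha))(m(x_\bu)).
\end{equation}
It holds when $\alpha$ is monoidal, and we then set $\xi(\alpha)=\alpha^*$. These assignments respect identities and composition, so $\xi$ is a 2-functor.

\subsection{The monoidal structure on $\fun(\cD)$}

We first show that, under (P2), multimorphisms are determined by those between pure-injectives.

\begin{remark}\label{extend}
Suppose that $\cD$ satisfies (P2). For each object $X$ choose a pure monomorphism $j_X:X\to E_X$ with $E_X$ pure-injective. Given $m:X_\bu\to Z$, the second sequence of (P2), applied to each input in turn, provides $m':E_{X_\bu}\to E_Z$ with
\[
j_Z\circ m=m'\circ(j_{X_\bu}).
\]
By the first sequence, this equation determines $m$.
\end{remark}

\begin{lemma}\label{two structures}
Suppose that a definable category $\cD$ underlies two multicategories satisfying (P2). An isomorphism $\kappa$ between their restrictions to $\Pinj(\cD)$ which is the identity on the underlying category extends to such an isomorphism on all of $\cD$.
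\end{lemma}

\begin{proof}
Each $X\in\cD$ has a pure-injective copresentation $0\to X\to E^0\to E^1$ obtained from two pure-exact sequences, and morphisms lift to these copresentations. In either multicategory, for $Z$ pure-injective, (P2) gives
\begin{align*}
\cD(X,Y_\bu;Z)&=\coker\big(\cD(E^1,Y_\bu;Z)\to\cD(E^0,Y_\bu;Z)\big),\\
\cD(Y_\bu;X)&=\ker\big(\cD(Y_\bu;E^0)\to\cD(Y_\bu;E^1)\big).
\end{align*}
Hence $\kappa$ extends, first in each input and then in the output, to isomorphisms which are natural in all variables.

Given $m:Y_\bu\to Z$ and $m_i:X_{i\bu}\to Y_i$, choose $m'$ and $m'_i$ as in Remark \ref{extend}. By naturality, the equations which they satisfy remain true after applying $\kappa$. Therefore $\kappa(m\circ(m_\bu))$ and $\kappa(m)\circ(\kappa(m_\bu))$ have the same composite with $j_Z$, namely $\kappa(m'\circ(m'_\bu))\circ(j_{X_{\bu\bu}})$. So they are equal. The same reduction shows that $\kappa$ respects permutations and fixes unary morphisms.
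\end{proof}

\begin{prop}\label{objects}
Let $\cD$ be a promonoidal definable category. Convolution makes $\sA=\fun(\cD)$ an object of $\ABEX^{\mathrm{rex}}$, and $\cD\simeq\xi(\sA)$ in $\DEF^{\mathrm{pro}}$.
\end{prop}

\begin{proof}
By Theorem \ref{PRthm} we may take the underlying category of $\cD$ to be $\Ex(\sA,\Ab)\subseteq\cL=\Lex(\sA,\Ab)$. Put $\cE=\Pinj(\cD)$.

Let $M_1,\dots,M_n\in\cL$. Each $M_i^\sharp$ has a presentation by representables. Hence $\langle M_\bu^\sharp\rangle$ is the cokernel of a morphism between finite sums of functors $\cD(E_\bu;-)$ with $E_i\in\cE$. It commutes with products, by (P1) and the exactness of products in $\Ab$. By (P3), Theorem \ref{day} and Lemma \ref{sharp}(i), there is therefore a monoidal structure $\boxtimes$ on $\cL$ with
\[
(M_1\boxtimes\dots\boxtimes M_n)^\sharp=\langle M_1^\sharp,\dots,M_n^\sharp\rangle.
\]
It is left exact, because convolution is right exact and $(-)^\sharp$ is exact and fully faithful. The multicategory structure which $\boxtimes$ induces on $\cD$ consequently satisfies (P2). On $\cE$ it agrees with the given one, by the comment after Theorem \ref{day}. Lemma \ref{two structures} now gives an isomorphism of multicategories
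\begin{equation}\label{represent}
\cD(X_\bu;Z)\cong\Hom(X_1\boxtimes\dots\boxtimes X_n,Z).
\end{equation}

We claim that $\boxtimes$ commutes with direct limits. Consider the canonical morphism
\[
\varinjlim(M_\lambda\boxtimes N)\to(\varinjlim M_\lambda)\boxtimes N.
\]
If $N$ and all $M_\lambda$ lie in $\cD$, then $(-)^\sharp$ takes it to an isomorphism by (P1) and \eqref{represent}, so it is an isomorphism. A Grothendieck category has functorial embeddings into injectives. Thus every directed system in $\cL$ is the kernel of a morphism between directed systems in $\cE$, and every $N$ is the kernel of a morphism in $\cE$. Both sides above preserve kernels in $(M_\lambda)$ and in $N$. This proves the claim.

By (P4), $\cL^{\fp}$ is a monoidal subcategory of $(\cL,\boxtimes)$. Its opposite $\sA$ thereby acquires a right exact monoidal structure, which is convolution. A monoidal structure on $\cL^{\fp}$ has an essentially unique extension to $\cL$ which commutes with direct limits. So $\boxtimes$ agrees with $*$, and \eqref{represent} identifies $\cD$ with $\xi(\sA)$.
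\end{proof}

\subsection{Completing the proof}

Theorem \ref{main} follows from Propositions \ref{xi} and \ref{objects} together with the next result.

\begin{prop}
For $\sA,\sA'\in\ABEX^{\mathrm{rex}}$, the functor
\[
\xi:\ABEX^{\mathrm{rex}}(\sA',\sA)\to\DEF^{\mathrm{pro}}(\xi(\sA),\xi(\sA'))
\]
is an equivalence. A morphism $u$ is strong monoidal if and only if $\xi(u)$ is strong.
\end{prop}

\begin{proof}
Put $\cE=\Pinj(\xi(\sA))$. By \eqref{evaluation} and Lemma \ref{sharp}(i), we have the following test.
\begin{itemize}
\item[$(\dagger)$] Morphisms $\varphi,\psi:a_1\otimes\dots\otimes a_n\to b$ in $\sA$ are equal if $Z(\varphi)$ and $Z(\psi)$ agree on all elements $m(x_\bu)$, where $m:E_\bu\to Z$ runs through the multimorphisms of $\cE$.
\end{itemize}
By Theorem \ref{PRthm}, every natural transformation $u^*\to v^*$ is $\alpha^*$ for a unique $\alpha:u\to v$. If it is a 2-morphism, then $\alpha$ is monoidal by \eqref{twocell} and $(\dagger)$. Hence our functor is fully faithful.

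Let $I:\xi(\sA)\to\xi(\sA')$ be a morphism. By Theorem \ref{PRthm} we may assume, after transporting its structure along a natural isomorphism, that its underlying functor is $u^*$ with $u$ exact. The rule $[x_\bu;m]\mapsto I(m)(x_\bu)$ defines a natural transformation of functors on $\cE$,
\[
\langle\ev_{ua'_1},\dots,\ev_{ua'_n}\rangle\to\ev_{u(a'_1\otimes\dots\otimes a'_n)},
\]
since $I$ is additive on multimorphisms and preserves composition with unary morphisms. By \eqref{evaluation} and Lemma \ref{sharp}(i), it comes from a unique morphism
\[
\mu:ua'_1\otimes\dots\otimes ua'_n\to u(a'_1\otimes\dots\otimes a'_n),
\]
natural in the $a'_i$. On $\cE$, the multifunctor $I$ is then given by \eqref{action}.

As $I$ preserves identities and permutations, $(\dagger)$ shows that $\mu$ is the identity for $n=1$ and commutes with permutations. Fix a division of a list into blocks. By (P3), the composites $m\circ(m_\bu)$ of this shape generate the groups of multimorphisms in $(\dagger)$. As $I$ preserves composition, \eqref{composite} gives $\mu=\mu\circ(\mu\otimes\dots\otimes\mu)$. So $u$ is lax monoidal, and $I$ agrees with $\xi(u)$ on $\cE$. They agree everywhere by Remark \ref{extend}, because $u^*j_Z$ is pointwise injective. Hence our functor is essentially surjective.

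For the last assertion, view $\mu$ as a morphism between representable functors and extend it along direct limits to
\[
\tilde\mu:u_!(M_1*\dots*M_n)\to u_!M_1*\dots*u_!M_n\qquad(M_i\in\Lex(\sA',\Ab)).
\]
The map \eqref{strong} for $I=\xi(u)$ makes sense with arbitrary $M_i$ in place of $X'_i$. By adjunction and \eqref{coend}, it is a map
\[
\Hom(u_!M_1*\dots*u_!M_n,Z)\to\Hom(u_!(M_1*\dots*M_n),Z).
\]
For representable $M_i$ it is composition with $\tilde\mu$, by \eqref{action}. The same then holds for all $M_i$, by naturality and passage to direct limits. So $\xi(u)$ is strong exactly when $\tilde\mu$ is invertible for all injective $M_i$. The source and target of $\tilde\mu$ are left exact, so this holds exactly when $\tilde\mu$ is always invertible. They also commute with direct limits, so this holds exactly when $\mu$ is invertible.
\end{proof}

\section{Ambient monoidal categories}\label{sec ambient}

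We now describe the objects of $\DEF^{\mathrm{pro}}$ by triples, as in \cite{W}.

\begin{assumption}\label{assumption}
Let $\cC$ be a finitely accessible category with a monoidal structure which commutes with direct limits and for which $\cC^{\fp}$ is a monoidal subcategory. Put $\cP=(\cC^{\fp})^{\op}$. The functor $X\mapsto\cC(-,X)$ identifies $\cC$ with the category of flat objects of $\cP\Mod$ in the usual sense of module theory \cite{CB}, and it identifies $\otimes$ with $*$. Let $\cD$ be a \textbf{definable subcategory} of $\cC$, by which we mean a definable subcategory of $\cP\Mod$ contained in $\cC$. When $\cC$ has products this is the usual notion.
\end{assumption}

For $A\in\cC^{\fp}$ and $X\in\cC$ we have the module $\hom(A,X)=\cC(A\otimes-,X)$, which need not lie in $\cC$. If $\cC$ is closed, then evaluation at finitely presented objects shows that its internal hom agrees with that of $\cP\Mod$.

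\begin{definition}
Following \cite{W}, we call $\cD$ \textbf{fp-hom-closed} if $\hom(A,X)\in\cD$ for all $A\in\cC^{\fp}$ and $X\in\cD$. We call it \textbf{weakly fp-hom-closed} if each such $\hom(A,X)$ embeds purely in the cokernel, formed in $\cP\Mod$, of a morphism of $\cD$.

An object $a$ of $\sA\in\ABEX^{\mathrm{rex}}$ is \textbf{flat} if $a\otimes-$ is exact. We say that $\sA$ has \textbf{enough flat objects} if every object is a quotient of a flat one.
\end{definition}

Let $q:\cP\to\fun(\cD)$ be the functor given by $q(p)(X)=X(p)$.

\begin{theorem}\label{triples}
Under Assumption \ref{assumption}, $\cD$ is weakly fp-hom-closed if and only if $\fun(\cD)$ has a right exact monoidal structure for which $q$ is monoidal. In this case:
\begin{enumerate}[label=(\roman*)]
\item $\cD$, with the multimorphisms of $\cC$, is a promonoidal definable category, and the monoidal structure on $\fun(\cD)$ is convolution;
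\item $\cD$ is fp-hom-closed if and only if every $q(p)$ is flat;
\item if $\cC$ is closed, then $\cD$ is fp-hom-closed.
\end{enumerate}
\end{theorem}

A \textbf{presentation} of $\sA\in\ABEX^{\mathrm{rex}}$ is a triple $(\cD,\cC,\otimes)$ with $\cD$ weakly fp-hom-closed and $\fun(\cD)$ monoidally equivalent to $\sA$.

\begin{theorem}\label{classes}
Let $\sA\in\ABEX^{\mathrm{rex}}$.
\begin{enumerate}[label=(\roman*)]
\item $\sA$ has a presentation in which $\cC$ is a locally coherent Grothendieck category.
\item $\sA$ has a presentation in which $\cD$ is fp-hom-closed if and only if $\sA$ has enough flat objects.
\item $\sA$ has a presentation in which $\cC$ is closed and locally finitely presented if and only if every object of $\sA$ has a flat resolution of length at most two.
\end{enumerate}
\end{theorem}

Give triples the morphisms and 2-morphisms of $\DEF^{\mathrm{pro}}$. Then these two theorems and Theorem \ref{main} yield the first three anti-equivalences listed in the introduction.

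\subsection{Generating functors}

\begin{definition}
Let $\cP$ be skeletally small and let $\sA$ be skeletally small and abelian. A functor $q:\cP\to\sA$ is \textbf{generating} if:
\begin{enumerate}[label=(G\arabic*)]
\item every object of $\sA$ is a subquotient of some $q(p)$;
\item every subobject of $q(p)$ is $\im q(e)$ for some $e:p'\to p$;
\item for every $g:p\to p'$ there is $e:p''\to p$ with $ge=0$ and $\im q(e)=\ker q(g)$.
\end{enumerate}
We then write $\cD_q$ for the full subcategory of $\cP\Mod$ on the modules isomorphic to $Xq$ with $X\in\Ex(\sA,\Ab)$.
\end{definition}

By (G1) and (G2), every object of $\sA$ is the cokernel of some $q(g)$. We shall use the equational criterion for flatness: $N\in\cP\Mod$ is flat if and only if, whenever $N(g)(x)=0$, there is $e$ with $ge=0$ and $x\in\im N(e)$.

\begin{lemma}\label{is generating}
Under Assumption \ref{assumption}, the functor $q:\cP\to\fun(\cD)$ is generating and $\cD_q=\cD$.
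\end{lemma}

\begin{proof}
The equality follows from Theorem \ref{PRthm}. Suppose that (G3) fails for $g$. For each $e$ with $ge=0$, up to isomorphism, choose $X_e\in\cD$ and $x_e\in\ker X_e(g)$ outside $\im X_e(e)$. The product $X$ of the $X_e$ lies in $\cD$, so it is flat. Hence $(x_e)_e\in\im X(e_0)$ for some $e_0$ with $ge_0=0$. Projecting to $X_{e_0}$ gives a contradiction. This proves (G3).

By (\cite{P11}, Theorem 12.10), $\fun(\cD)$ is a Serre quotient of $(\cP\md,\Ab)^{\fp}$, with $(M,-)$ mapping to $\Hom(M,-)|_{\cD}$. If $M=\coker(g,-)$ with $g:p_0\to p_1$, this restriction is $\ker q(g)$. Every finitely presented functor is a quotient of some $(M,-)$, which proves (G1).

Subobjects lift along a Serre quotient. So a subobject of $q(p)$ is the image of the map $\Hom(M,-)|_{\cD}\to q(p)$ induced by some $(p,-)\to M$, with $M$ as above. The latter morphism lifts to $(f,-):(p,-)\to(p_0,-)$. The subobject is therefore $q(f)(\ker q(g))=\im q(fe)$, where $e$ is given by (G3). This proves (G2).
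\end{proof}

\begin{theorem}[\cite{L}, Theorem 1.2]\label{lowen}
Let $q:\cP\to\cG$ be a functor to a Grothendieck category such that the objects $q(p)$ generate $\cG$. Call a family $e_i:p_i\to p$ a cover if the $q(e_i)$ are jointly epimorphic. Suppose that for each $\varphi:q(p)\to q(p')$ there is a cover with every $\varphi\circ q(e_i)$ of the form $q(g_i)$. Suppose also that for each $g$ with $q(g)=0$ there is a cover with every $ge_i=0$. Then
\[
\rho:\cG\to\mathrm{Mod}\hbox{-}\cP,\qquad M\mapsto\cG(q-,M),
\]
is fully faithful and has an exact left adjoint $Q$.
\end{theorem}

This applies to a generating functor $q:\cP\to\sA$ with $\cG=\Lex(\sA^{\op},\Ab)\supseteq\sA$. For the first condition apply (G2) to the graph of $\varphi$ in $q(p\oplus p')$, and for the second apply (G3). We have $Q(-,p)=q(p)$ and $\rho M=Mq$. The essential image $\rho(\cG)$ is closed under limits and direct summands.

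\begin{lemma}\label{restriction}
Let $q:\cP\to\sA$ be generating.
\begin{enumerate}[label=(\roman*)]
\item For any cocomplete abelian category $\mathcal B$, restriction along $q$ is fully faithful on right exact functors $\sA\to\mathcal B$.
\item For $N\in\cP\Mod$ the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $N\cong N'q$ for a right exact $N':\sA\to\Ab$;
\item $N^+\in\rho(\cG)$;
\item $N$ embeds purely in the cokernel of a morphism of $\cD_q$.
\end{enumerate}
\item A right exact functor $N':\sA\to\Ab$ is exact if and only if $N'q$ is flat.
\item $\cD_q$ is a definable subcategory of $\cP\Mod$ consisting of flat modules, and restriction is an equivalence $\Ex(\sA,\Ab)\simeq\cD_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Right exact functors on $\sA$ correspond to colimit-preserving functors on $\cG$, and functors on $\cP$ to colimit-preserving functors on $\mathrm{Mod}\hbox{-}\cP$. Restriction corresponds to precomposition with $Q$. This is fully faithful because $Q$ has a fully faithful right adjoint.

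(ii) If $N'$ is right exact then $N'^+\in\cG$, so (a) implies (b). Assume (b). Since $(T\otimes_{\cP}N)^+=\Hom(T,N^+)$, the functor $-\otimes_{\cP}N$ inverts each unit $T\to\rho QT$. Thus $\tilde N=\rho(-)\otimes_{\cP}N$ satisfies $\tilde NQ\cong-\otimes_{\cP}N$. A colimit of objects $M_\lambda$ in $\cG$ is obtained by applying $Q$ to the colimit of the $\rho M_\lambda$, so $\tilde N$ preserves colimits. Then (a) holds with $N'=\tilde N|_{\sA}$.

Still assuming (b), write $N^+=\rho M$ and take an injective copresentation $0\to M\to J^0\to J^1$. The $J^i$ are exact functors on $\sA^{\op}$, so $(\rho J^i)^+\in\cD_q$. Now $N$ is pure in $N^{++}=\coker((\rho J^1)^+\to(\rho J^0)^+)$, which gives (c). Conversely, (c) makes $N^+$ a direct summand of the kernel of a morphism in $\rho(\cG)$, which gives (b).

(iii) If $N'$ is exact, then $N'q$ is flat by (G3) and the equational criterion. If $N=N'q$ is flat, then the functor $\tilde N$ above is left exact, and $N'\cong\tilde N|_{\sA}$ by (i).

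(iv) The equivalence follows from (i). Exact functors are closed under pointwise products and direct limits, and hence so is $\cD_q$. By (iii), $\cD_q$ consists of the flat modules satisfying (c). Both properties pass to pure submodules.
\end{proof}

\subsection{Weakly fp-hom-closed subcategories}

\begin{proof}[Proof of Theorem \ref{triples}]
Put $\sA=\fun(\cD)$. By Lemma \ref{is generating} we may use Lemma \ref{restriction}, with $\cD=\cD_q$.

Suppose that $\cD$ is weakly fp-hom-closed, and equip $\mathrm{Mod}\hbox{-}\cP$ with Day convolution. Let $J\in\cG$ be injective and put $X=J^+q\in\cD$. The monomorphism $J\to J^{++}$ in $\cG$ splits. So for $p\in\cP$ the module
\[
\hom((-,p),\rho J)=(\rho J)(p\otimes-)
\]
is a direct summand of $X(p\otimes-)^+$. The latter lies in $\rho(\cG)$, by our hypothesis and Lemma \ref{restriction}(ii). Every $M\in\cG$ is a kernel of a morphism between injectives, and every module $T$ is a cokernel of a morphism between direct sums of representables. Since $\rho(\cG)$ is closed under limits, $\hom(T,\rho M)\in\rho(\cG)$.

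By Theorem \ref{reflection}, $\cG$ has a closed, hence right exact, monoidal structure for which $Q$ is monoidal. Then $q$ is monoidal too. As every object of $\sA$ is the cokernel of some $q(g)$, it follows that $\sA$ is a monoidal subcategory of $\cG$.

Conversely, suppose that $\sA$ has a right exact monoidal structure for which $q$ is monoidal. For $X\in\Ex(\sA,\Ab)$ we have
\begin{equation}\label{shift}
\hom((p,-),Xq)\cong X(q(p)\otimes-)\circ q.
\end{equation}
The functor $X(q(p)\otimes-)$ is right exact, so $\cD$ is weakly fp-hom-closed by Lemma \ref{restriction}(ii).

A multimorphism $X_\bu\to Z$ in $\xi(\sA)$ is a natural transformation
\[
X_1(a_1)\otimes_{\mathbb Z}\dots\otimes_{\mathbb Z}X_n(a_n)\to Z(a_1\otimes\dots\otimes a_n)
\]
between right exact functors on $\sA^n$. Apply Lemma \ref{restriction}(i) to each variable in turn, taking for $\mathcal B$ the category of multiadditive functors of the other variables. This shows that restriction is a bijection onto $\Hom(X_1q*\dots*X_nq,Zq)$. It respects composition and permutations because $q$ is monoidal. So $\xi(\sA)\simeq\cD$ as multicategories, and (i) follows from Proposition \ref{xi}.

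By Lemma \ref{restriction}(iii), the module \eqref{shift} lies in $\cC$ if and only if $X(q(p)\otimes-)$ is exact, and it then lies in $\cD$. This proves (iii). It also proves (ii), because a sequence in $\sA$ is exact precisely when its image under every $X\in\Ex(\sA,\Ab)$ is exact.
\end{proof}

\subsection{Flat objects}

\begin{proof}[Proof of Theorem \ref{classes}]
Let $\cP\subseteq\sA$ be a full monoidal subcategory, closed under finite direct sums and summands, such that every object of $\sA$ is a quotient of an object of $\cP$. The inclusion $q$ is generating and monoidal. The category $\cC$ of flat $\cP$-modules satisfies Assumption \ref{assumption}, with $\cC^{\fp}\simeq\cP^{\op}$. By Lemma \ref{restriction}(iv) and Theorem \ref{triples}, $(\cD_q,\cC,*)$ is a presentation of $\sA$.

(i) Take $\cP=\sA$. Then $\cC=\Lex(\sA,\Ab)$.

(ii) The flat objects form a monoidal subcategory closed under finite sums and summands. If there are enough of them, take this subcategory for $\cP$. Then $\cD_q$ is fp-hom-closed by Theorem \ref{triples}(ii). Conversely, in any fp-hom-closed presentation the $q(p)$ are flat, and every object is a quotient of one of them.

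(iii) Take a presentation with $\cC$ closed and locally finitely presented. The $q(p)$ are flat by Theorem \ref{triples}. Since $\cC^{\fp}$ is closed under cokernels in $\cC$, the category $\cP$ has kernels and $q$ preserves them. Any $a\in\sA$ is $\coker q(g)$ for some $g:p_1\to p_0$, so it has the flat resolution
\[
0\to q(\ker g)\to q(p_1)\to q(p_0)\to a\to0.
\]

Conversely, suppose that every object has a flat resolution of length at most two. We show that the kernel $K$ of a morphism $F_1\to F_0$ between flat objects is flat. Choose a flat resolution $G_\bu$ of $K$. Splicing it with $F_1\to F_0$ gives a flat resolution $G'_\bu$ of the cokernel $c$. Let $b\in\sA$ have a flat resolution $B_\bu$ of length at most two. The double complex $G'_\bu\otimes B_\bu$ gives
\[
H_1(G_\bu\otimes b)=H_3(G'_\bu\otimes b)\cong H_3(c\otimes B_\bu)=0.
\]
The long exact homology sequence now shows that $K\otimes-=H_0(G_\bu\otimes-)$ is exact.

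So the category $\cP$ of flat objects is closed under kernels. By the equational criterion, $\cC$ consists of the functors $\cP\to\Ab$ which preserve kernels. It is therefore complete, and hence locally finitely presented. For $X,Y\in\cC$, the functor $p\mapsto\Hom(X,Y(p\otimes-))$ preserves kernels, because tensoring with an object of $\cP$ does. Thus $\hom(X,Y)\in\cC$, and $\cC$ is closed.
\end{proof}

\begin{remark}
The monoidal structure on $\fun(\cD)$ constructed in (\cite{W}, Definition 3.10) is right exact and makes $q$ monoidal, so it agrees with ours by Theorem \ref{triples}(i). By (\cite{W}, Propositions 3.11 and 3.12), it is exact precisely when the exactness criterion holds. Thus the last row of the table is the restriction of the third to exact tensor products.

In \cite{W}, a morphism is only required to admit a monoidal structure, and all natural transformations are 2-morphisms. Each row of the table also holds with those conventions, by Theorems \ref{PRthm} and \ref{classes}. Note that the category $\cC$ constructed in (ii) is not claimed to have products.
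\end{remark}

\section{Examples}\label{sec examples}

\subsection{Coherent rings}

\begin{example}\label{rings}
Let $R$ be a commutative coherent ring and $\sA=(R\md,\otimes_R)$. In the proof of Theorem \ref{classes} we may take for $\cP$ the finitely generated projective modules. Both $\cC$ and $\cD$ are then the category of flat $R$-modules. So $\sA$ corresponds under Theorem \ref{main} to the flat modules with their $R$-multilinear maps.
\end{example}

This ambient category is closed exactly when $\Hom_R(X,Y)$ is flat for all flat $X$ and $Y$. The next lemma shows that changing the presentation does not avoid this condition.

\begin{lemma}\label{descent}
Let $R$ be a commutative coherent ring and let $q:\cP\to R\md$ be a generating monoidal functor with projective values. Suppose that the flat $\cP$-modules are closed under the internal hom of $\cP\Mod$. Then $\Hom_R(X,Y)$ is flat for all flat $R$-modules $X$ and $Y$.
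\end{lemma}

\begin{proof}
For an $R$-module $M$ put $M^q=M\otimes_Rq(-)$. By Lemma \ref{restriction}(iii), $M^q$ is flat if and only if $M$ is flat. Lemma \ref{restriction}(i) gives $\Hom(M^q,N^q)=\Hom_R(M,N)$. Hence, naturally in $p$,
\[
\hom(X^q,Y^q)(p)\cong\Hom_R(X,Y\otimes_Rq(p))\cong\Hom_R(X,Y)\otimes_Rq(p),
\]
where the last step uses that $q(p)$ is finitely generated projective. So $\Hom_R(X,Y)^q$ is flat, and therefore so is $\Hom_R(X,Y)$.
\end{proof}

\begin{lemma}\label{local}
Let $(R,\fm,k)$ be a commutative noetherian local ring such that $\Hom_R(X,Y)$ is flat for all flat $X$ and $Y$. Then $R$ is artinian, or regular of dimension at most two.
\end{lemma}

\begin{proof}
Suppose that $R$ is not artinian, and choose $0\neq t_n\in\fm^n$ for each $n$. Let $X$ be the $\fm$-adic completion of $R^{(\mathbb N)}$. It is flat and complete, and $X/\fm X=k^{(\mathbb N)}$ (see \cite{St}, the sections `Completion' and `Completion and flatness'). A free module with infinitely many basis elements $e_n$ is not complete, since $\sum t_ne_n$ has no limit in it. So $X$ is not free. By Kaplansky's theorem it is not projective.

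Let $\pi:F\to X$ be an epimorphism with $F$ free, and let $r_1,\dots,r_s$ generate $\fm$. The epimorphism $(\pi,r_1,\dots,r_s):F\oplus X^s\to X$ between flat modules has a flat kernel $Y$. Define $V$ by the exact sequence
\[
0\to\Hom_R(X,Y)\to\Hom_R(X,F\oplus X^s)\to\Hom_R(X,X)\to V\to0.
\]
Then $\fm V=0$, and by hypothesis $V$ has flat dimension at most two.

If $V=0$, then $1_X=\pi h+\varphi$ for some $h:X\to F$ and some endomorphism $\varphi$ with image in $\fm X$. By completeness $1_X-\varphi$ is invertible, so $\pi$ splits. This is a contradiction. Thus $k$ is a direct summand of $V$ and has flat dimension at most two. By the Auslander--Buchsbaum--Serre theorem, $R$ is regular of dimension at most two.
\end{proof}

\subsection{Noetherian schemes}

A noetherian scheme $S$ has the \textbf{resolution property} if every coherent sheaf is a quotient of a locally free coherent sheaf. With or without this property, $(\coh S,\otimes_{\mathcal O_S})$ is an object of $\ABEX^{\mathrm{rex}}$.

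\begin{theorem}\label{schemes}
Let $S$ be a noetherian scheme.
\begin{enumerate}[label=(\roman*)]
\item $\coh S$ has a presentation with $\cD$ fp-hom-closed if and only if $S$ has the resolution property.
\item $\coh S$ has a presentation with $\cC$ closed if and only if $S$ has the resolution property and is the disjoint union of an artinian scheme and a regular scheme of dimension at most two, either of which may be empty. In this case $\cC$ can be chosen to have products.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x\in S$, put $R=\mathcal O_{S,x}$ and let $i:\operatorname{Spec}R\to S$ be the canonical morphism. The stalk functor $\sigma:\coh S\to R\md$ is exact and monoidal. Every submodule $N\subseteq\sigma(G)$ is the stalk of a coherent subsheaf of $G$, namely $\ker(G\to i_*(\sigma(G)/N))$. Applying this to ideals of $R$, we see that a flat object of $\coh S$ has flat stalks. So the flat objects are the locally free sheaves, and (i) follows from Theorem \ref{classes}(ii).

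Take a presentation with $\cC$ closed. By Theorem \ref{triples} the $q(p)$ are locally free, so $S$ has the resolution property. The monoidal functor $\sigma q$ has free values. It satisfies (G1) because $\sigma q(1)=R$, (G2) because submodules lift, and (G3) because $\sigma$ is exact. By Lemmas \ref{descent} and \ref{local}, every local ring of $S$ is artinian or regular of dimension at most two.

A closed point with artinian local ring is also open. Such points therefore form an open and closed artinian subscheme $S_0$. Every point of the complement $S_1$ specialises to a closed point of $S_1$. Hence $S_1$ is regular of dimension at most two.

Conversely, suppose that $S=\operatorname{Spec}\Lambda\sqcup S_1$ is as in (ii), with $\Lambda$ artinian. On $S_1$, second syzygies in locally free resolutions are locally free, so Theorem \ref{classes}(iii) applies. Flat $\Lambda$-modules are projective and are closed under products. For flat $X$ and $Y$, the module $\Hom_\Lambda(X,Y)$ is a summand of a power of $Y$, so it is flat. Thus Example \ref{rings} presents $\Lambda\md$ in a closed category with products. The product of the two presentations is the required presentation of $\coh S$.
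\end{proof}

\begin{example}
Let $k$ be a field. The table records whether the tensor product of $\coh S$ is exact and which kinds of presentation exist. Here `lfp' stands for locally finitely presented. The entries follow from Theorems \ref{classes} and \ref{schemes}. For the last row we use that the plane with doubled origin does not have affine diagonal, and so lacks the resolution property (\cite{T}, Proposition 1.3).
\begin{center}
\begin{tabular}{l|ccccc}
 & Exact & $\cC$ closed & $\cC$ closed & $\cD$ fp-hom- & $\cD$ weakly\\
$S$ & tensor & and lfp & with products & closed & fp-hom-closed\\ \hline
$\operatorname{Spec}k$ & Yes & Yes & Yes & Yes & Yes\\
$\mathbb A^1_k$ & No & Yes & Yes & Yes & Yes\\
$\operatorname{Spec}k[\epsilon]/(\epsilon^2)$ & No & No & Yes & Yes & Yes\\
$\mathbb A^3_k$ & No & No & No & Yes & Yes\\
$\mathbb A^2_k$, origin doubled & No & No & No & No & Yes
\end{tabular}
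\end{center}
The five classes are therefore distinct. The anti-equivalence of \cite{W} covers the first column, omitting the exactness criterion from its triples gives the third, and Theorem \ref{main} covers the last.
\end{example}

\end{document}
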